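# Stable and unstable solitary wave solutions of the generalized Benjamin-Bona-Mahony equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which exponentially decaying solitary waves of the generalized Benjamin-Bona-Mahony equation with dual power-law nonlinearity are orbitally stable. The result covers every power $n>0$, all signs of the advection and nonlinear coefficients, and every speed, including the critical ones. The unstable speeds of each branch form an interval, which may be empty. Stability changes at most once along a branch, except when both nonlinearities are focusing and $2<n<4$. In that case a window of instability can lie between two stable ranges. The method is a Riccati equation for the action of the wave.

**Keywords:** Generalized Benjamin-Bona-Mahony equation, dual power-law nonlinearity, solitary waves, orbital stability.

## 1. Introduction

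An exact solitary wave describes a persistent physical state only if it survives small perturbations. For long water waves this question goes back to Benjamin and Bona [1], who treated the Korteweg-de Vries (KdV) equation and the Benjamin-Bona-Mahony (BBM) equation [2]. When two nonlinear effects compete, the BBM model becomes

$$u_t+\alpha u_x+(\beta u^n+\gamma u^{2n})u_x-\delta u_{xxt}=0. \tag{1}$$

Biswas found a one-soliton solution of Eq. (1) [3]. Belobo Belobo and Das sought further solutions by the F-expansion method and left stability as an open problem [4].

For a single power the answer is known. Weinstein [5] and Souganidis and Strauss [6] showed that it is governed by the slope of the momentum as a function of the speed, as in the general theory of Grillakis, Shatah and Strauss [7]. Kalisch and Nguyen treated negative waves [8]. Jia and Wu [9] and Ning [10] proved instability at the positive and negative critical speeds, where the slope vanishes. Cuccagna, Del Santo and Maeda recently proved asymptotic stability of the orbitally stable waves of positive speed [11]. For a single power, scaling makes the slope an elementary function.

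Two powers destroy this scaling. For the double-power Schrödinger equation, whose slope is also that of the KdV equation, the sign was determined by Ohta, Maeda, Hayashi, and Kfoury, Le Coz and Tsai [12]. The BBM momentum also contains $\int u_x^2$, and its slope depends on the additional parameter $\alpha$, so those results do not decide it. For a related regularized system with two powers, Zhang et al. gave sufficient conditions for stability and instability [13]. We know of no classification for Eq. (1) with $\beta\gamma\neq0$.

This work supplies that classification. In Sec. 2 we list the waves, state the result and prove it family by family. Sec. 3 compares it with earlier results, and Sec. 4 concludes.

## 2. Analytical solutions and their stability

We assume $n>0$, $\beta\gamma\ne0$ and $\delta>0$. The last condition makes $1-\delta\partial_x^2$ invertible. Dividing $x$ and $t$ by $\sqrt\delta$ gives $\delta=1$ and changes no speed. For $u<0$ we set $u^{2n}=|u|^{2n}$ and $u^n=\epsilon|u|^n$, where $\epsilon=\pm1$ is fixed and equals $(-1)^n$ for integer $n$.

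The change $u\to-u$ replaces $\beta$ by $\epsilon\beta$. The change $x\to-x$ reverses the signs of $\alpha,\beta,\gamma$ and of the speed. There are no solitary waves of zero speed, so it suffices to study positive waves $u=\phi(x-ct)$ with $c>0$.

A profile that decays at infinity satisfies

$$c\phi'^2=\phi^2R(\phi^n),\qquad R(w)=\omega-bw-gw^2, \tag{2}$$

where

$$\omega=c-\alpha,\qquad b=\frac{2\beta}{(n+1)(n+2)},\qquad g=\frac{\gamma}{(n+1)(2n+1)}.$$

A nonzero profile never vanishes, by uniqueness for the second-order profile equation. The function $z=\phi^{-n}$ obeys $cz'^2=n^2(\omega z^2-bz-g)$. Hence the exponentially decaying waves are the translates of the known profiles (compare [3,4])

$$\phi_c(x)=\left[\frac{2\omega}{b+\sqrt{b^2+4g\omega}\,\cosh\big(n\sqrt{\omega/c}\;x\big)}\right]^{1/n}. \tag{3}$$

Put

$$\Omega=\frac{b^2}{4|g|}=\frac{(2n+1)\beta^2}{(n+1)(n+2)^2|\gamma|},\qquad A=\frac{\alpha}{\Omega},\qquad c_0=\max(0,\alpha).$$

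The waves (3) form three families:

- Family I: $\beta>0>\gamma$ and $c_0<c<\alpha+\Omega$.
- Family II: $\beta>0$, $\gamma>0$ and $c>c_0$.
- Family III: $\beta<0<\gamma$ and $c>c_0$.

Family I exists when $\alpha+\Omega>0$. It ends at $c=\alpha+\Omega$ in the kink and antikink

$$\phi^n=\frac{\Omega}{b}\Big[1\pm\tanh\Big(\frac n2\sqrt{\Omega/c}\;x\Big)\Big]. \tag{4}$$

The only other positive profile that vanishes at both ends occurs at the endpoint $c=\alpha>0$ of Family III. It decays algebraically and is not considered here.

A wave $\phi$ is *stable* if, for each $\varepsilon>0$, every solution that starts close enough to $\phi$ in $H^1(\mathbb R)$ stays within $H^1$-distance $\varepsilon$ of the set of translates of $\phi$ for all $t\ge0$. Otherwise it is *unstable*. A family is said to be of

- type S if all its waves are stable;
- type US if its unstable speeds are exactly $(c_0,c_*]$, with $c_*$ inside the range of speeds;
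- type SUS if its unstable speeds are exactly $[c_-,c_+]$, with $c_-<c_+$ inside the range of speeds.

**Theorem.** *The fronts (4) are stable. The type of each family is as follows.*

| Family | Parameters | Type |
|---|---|---|
| I, II | $\alpha<0$ | US |
| I, II | $\alpha=0$ | S |
| I, II | $\alpha>0$, $n>4$ | US |
| I | $\alpha>0$, $n\le4$ | S |
| II | $\alpha>0$, $n\le2$ | S |
| II | $\alpha>0$, $2<n<4$ | S if $A\le A_n$, otherwise SUS |
| II | $\alpha>0$, $n=4$ | S if $A\le16/3$, otherwise US |
| III | $\alpha\le0$ or $n\ge4/3$ | US |
| III | $\alpha>0$, $n<4/3$ | S if (5) holds, otherwise US |

*Here $A_n>0$ depends only on $n$ and is given by Eq. (21). The last condition is*

$$\frac{4(1-n)(2-n)}{n(4-3n)}A^2+4A\ \ge\ \frac{n(4-n)}{n+2}. \tag{5}$$

*The speeds $c_*$ and $c_\pm$ are the zeros of the function $T$ in Eq. (16).*

### 2.1 Reduction to the sign of one function

Let $M=1-\partial_x^2$, $f(u)=\int_0^u(\beta s^n+\gamma s^{2n})\,ds$ and $F(u)=\int_0^uf$. We write $\|\cdot\|$ for the $H^1$ norm and $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing.

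Eq. (1) reads $u_t=-\partial_xM^{-1}(\alpha u+f(u))$, which is an ordinary differential equation in $H^1$ with a locally Lipschitz right side. Its solutions are global and conserve

$$Q(u)=\tfrac12\|u\|^2,\qquad S_c(u)=\int\Big(\frac c2u_x^2+V(u)\Big)dx,\qquad V(u)=\frac\omega2u^2-F(u).$$

Set $d(c)=S_c(\phi_c)$, $L_c=S_c''(\phi_c)$ and $\chi_c=\partial_c\phi_c$. Since $S_c'(\phi_c)=0$ and $\partial_cS_c=Q$,

$$d'=Q(\phi_c),\qquad L_c\chi_c=-M\phi_c,\qquad d''=\langle M\phi_c,\chi_c\rangle=-\langle L_c\chi_c,\chi_c\rangle. \tag{6}$$

The essential spectrum of $L_c$ is $[\omega,\infty)$. Its kernel is spanned by $\phi_c'$, which has one zero. By Sturm theory it has exactly one negative eigenvalue, with eigenfunction $e_0$.

**Criterion.** *If $d''>0$ in a punctured neighbourhood of $c$, then $\phi_c$ is stable. If $d''(c)<0$, or if $d''(c)=0\ne d'''(c)$, then $\phi_c$ is unstable.*

The cases $d''(c)\neq0$ are classical [5-7]. We include a proof because we need the degenerate cases and because $f$ may be only $C^1$. It adapts ideas of [7], of Ohta and Maeda for degenerate waves [14], and of Lin for the approximation of a test direction by derivatives [15].

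*Stability.* Suppose $d''(c)\ge0$. Take $e=M\phi_c$ if $d''(c)>0$, and $e=e_0$ if $d''(c)=0$. In both cases $e^\perp$ is the $L_c$-orthogonal complement of a negative direction, so $L_c$ is coercive on $\{e,\phi_c'\}^\perp$. Moreover $\langle e,\chi_c\rangle\ne0$. Otherwise coercivity would apply to the even function $\chi_c$ and contradict Eq. (6).

By the implicit function theorem, every $u$ near the orbit can be written

$$v:=u(\cdot+X)=\phi_{c+\mu}+\zeta,\qquad \zeta\perp e,\ \phi_c'.$$

Expanding $S_{c+\mu}=S_c+\mu Q$ at $\phi_{c+\mu}$ gives, with $C_0>0$,

$$S_c(u)-d(c)+\mu\,[Q(u)-d'(c)]\ \ge\ \Delta(\mu)+C_0\|\zeta\|^2, \tag{7}$$

where $\Delta(\mu)=d(c+\mu)-d(c)-\mu d'(c)$. Under the first hypothesis of the criterion, $\Delta(\mu)>0$ for small $\mu\neq0$. For data near $\phi_c$, conservation keeps the left side of Eq. (7) small. By continuity in time, $\mu$ and $\zeta$ then stay small, which is stability.

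*An averaging identity.* Let $d''(c)$ have any sign, and suppose a solution stays near the orbit for all $t\geq 0$. Define $X(t)$ by $v=u(t,\cdot+X)\perp\phi_c'$. For every constant $c'$,

$$Mv_t=\partial_x\big[S_{c'}'(v)+(X_t-c')Mv\big],$$

and the bracket does not depend on $c'$. Testing with $M^{-1}\phi_c'$ gives

$$X_t-c'=\langle S_{c'}'(v),W_v\rangle,\qquad W_v=-\frac{M^{-1}\phi_c''}{\langle v,\phi_c''\rangle}. \tag{8}$$

For $Z\in H^1$, let $B_Z(t)$ be the pairing of the bracket with $Z$. Then $|B_Z|\le C\|Z\|$. If $Z=Y'$ with $Y\in C_c^\infty$, then $B_Z=-\frac d{dt}\langle v,MY\rangle$ is the derivative of a bounded function. Such $Z$ are dense in $H^1$, so

$$\lim_{t\to\infty}\frac1t\int_0^tB_Z(t')\,dt'=0\qquad\text{for every }Z\in H^1. \tag{9}$$

In each of the next two cases we assume stability and contradict Eq. (9).

*The case $d''(c)<0$.* Choose $Z=e_0+s_1\chi_c$ with $\langle M\phi_c,Z\rangle=0$. By Eq. (6),

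$$\langle L_cZ,Z\rangle=\langle L_ce_0,e_0\rangle+s_1^2d''(c)<0.$$

After a small perturbation within the same hyperplane and a possible change of sign, we may assume $Z(0)>0$. By Eq. (8), $B_Z=\langle S_c'(v),Z_v\rangle$, where $Z_v=Z+\langle Mv,Z\rangle W_v$ tends to $Z$ as $v\to\phi_c$.

If $\tilde v$ is near $\phi_c$ and $\max\tilde v=\phi_c(0)$, then $V(\tilde v)\ge0$. Therefore

$$S_c(\tilde v)\ge\int\sqrt{2cV(\tilde v)}\,|\tilde v_x|\,dx\ge2\int_0^{\phi_c(0)}\sqrt{2cV(s)}\,ds=d(c).$$

Fix a small $s_0>0$, so that $\max(\phi_c-s_0Z)<\phi_c(0)<\max(\phi_c+s_0Z)$. For $v$ near $\phi_c$, the function $s\mapsto S_c(v+sZ_v)$ is concave on $[-s_0,s_0]$, and some $s$ in this interval gives $\max(v+sZ_v)=\phi_c(0)$. Thus $d(c)\le S_c(v)+s_0|B_Z|$.

The data $u_0=\phi_c+\tau Z$ have $S_c(u_0)<d(c)$ for small $\tau\neq0$. For them the continuous function $B_Z$ stays away from zero, contrary to Eq. (9).

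*The case $d''(c)=0\ne d'''(c)$.* Take $u_0=s\phi_{c+\tau}$, with $s=1+O(\tau^2)$ chosen so that $Q(u_0)=d'(c)$. Then

$$S_c(u_0)-d(c)=\tfrac16d'''(c)\tau^3+O(\tau^4)=:-\varepsilon_0,$$

and $\varepsilon_0>0$ for small $\tau$ of the appropriate sign. Eq. (7) gives $\varepsilon_0+C_0\|\zeta\|^2\le C|\mu|^3$ at all times. So $|\mu|$ stays away from zero and $\|\zeta\|=O(|\mu|^{3/2})$.

Put $c'=c+\mu$ and $\eta=\min(n,1)$. Treating the regions $|\zeta|\le\phi_{c'}/2$ and $|\zeta|>\phi_{c'}/2$ separately, we get

$$|f(\phi_{c'}+\zeta)-f(\phi_{c'})-f'(\phi_{c'})\zeta|\le C\phi_{c'}^{\eta-1}\zeta^2.$$

Eq. (3) gives $|\chi_{c'}|\le C(1+|x|)\phi_{c'}$. With Eq. (6) and $Q(v)=d'(c)$, it follows that

$$\langle S_{c'}'(v),\chi_{c'}\rangle=-\langle M\phi_{c'},\zeta\rangle+O(\|\zeta\|^2)=d'(c')-d'(c)+O(\|\zeta\|^2).$$

Both $\|S_{c'}'(v)\|_{H^{-1}}$ and $X_t-c'$ are $O(\|\zeta\|)$. Both $\|\chi_{c'}-\chi_c\|$ and $\langle Mv,\chi_c\rangle$ are $O(|\mu|)$, the latter because $d''(c)=0$. Hence

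$$B_{\chi_c}=\tfrac12d'''(c)\mu^2+O(|\mu|^{5/2}).$$

This contradicts Eq. (9) and completes the proof of the criterion.

### 2.2 A Riccati equation for the action

It remains to find the zeros of $d''$ and their multiplicities. We use a Riccati equation for a ratio of integrals, a device familiar from the study of Abelian integrals [16].

Rescaling $t$ and $u$, we arrange that $|b|=2$ and $|g|=1$. Then $\Omega=1$ and $\alpha=A$. We use the constants

$$m=\frac1n,\qquad \sigma=2m-\frac12,\qquad k=\sigma+1,\qquad K=m\Big(m+\frac12\Big).$$

Let $w_0=\phi_c(0)^n$ be the first positive zero of $R$, and put

$$D_j(\omega)=\int_0^{w_0}w^{2m-1+j}\sqrt{R(w)}\,dw,\qquad D=D_0.$$

By Eq. (2), $d=2m\sqrt c\,D$. Thus $d''$ is a positive multiple of

$$G=4c^2D''+4cD'-D. \tag{10}$$

We have $D_j'=\frac12\int_0^{w_0} w^{2m-1+j}R^{-1/2}dw>0$. Writing $\sqrt R=R/\sqrt R$, and integrating the derivative of $w^{2m+j}\sqrt R$, we obtain respectively

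$$D_j=2(\omega D_j'-bD_{j+1}'-gD_{j+2}'),\qquad (2m+j)D_j=bD_{j+1}'+2gD_{j+2}'. \tag{11}$$

Their sum is

$$(2m+j+1)D_j=2\omega D_j'-bD_{j+1}'. \tag{12}$$

Differentiate Eq. (12) with $j=1$ and the second of Eqs. (11) with $j=0$. Eliminating $D_2''$ gives $mbD_1'=(\omega+g)bD_1''-2mgD'$. Eq. (12) with $j=0$ turns this into the hypergeometric equation

$$\omega D''=\sigma D'-\frac{KD}{\omega+g}. \tag{13}$$

Introduce

$$y=\frac{\omega D'}{D},\qquad \theta=\frac{\omega}{\omega+g},\qquad r=\frac\omega c,\qquad \nu=\frac{D_1'}{w_0D'}\in(0,1).$$

Note that $1-r$ has the sign of $\alpha$. Eq. (12) with $j=0$ becomes

$$(2m+1)D=(2\omega-b\nu w_0)D'. \tag{14}$$

A dot will denote $\omega\,d/d\omega$. Then

$$\dot y=y(k-y)-K\theta,\qquad \dot\theta=\theta(1-\theta),\qquad \dot r=r(1-r). \tag{15}$$

The function $d''$ has the same sign and the same zeros, with multiplicity, as

$$T=\frac{r^2G}{D}=4(\sigma+r)y-4K\theta-r^2. \tag{16}$$

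Its derivative is

$$\dot T=4(\sigma+r)\dot y-4K\theta(1-\theta)+2r(1-r)(2y-r). \tag{17}$$

We record three facts.

**(a)** If $\alpha<0$, then $T\to-\infty$ as $c\downarrow0$, because $r\to\infty$ while $y$ and $\theta$ have finite limits.

**(b)** In Families II and III, $w_0=O(\sqrt\omega)$ as $\omega\to\infty$. Eq. (14) then gives $y\to m+\frac12$, so $T\to4m(m+1)>0$.

**(c)** In Families I and II, $w_0=\omega/2+O(\omega^2)$ is analytic at $0$, and

$$D=w_0^k\int_0^1s^{2m-1}(1-s)^{1/2}\,[2+gw_0(1+s)]^{1/2}ds.$$

So $y$ is analytic at $\omega=0$ with value $k$, and Eq. (15) gives $y=k-K\theta/(k+1)+O(\theta^2)$. At a zero of $\dot y$ we would have $\ddot y=-K\theta(1-\theta)$, so $\dot y$ keeps its initial sign. Consequently,

$$\begin{aligned}
&\text{I:}&&\theta<0,&&y>k,&&0<\dot y<K|\theta|,\\
&\text{II:}&&0<\theta<1,&&m+\tfrac12<y<k,&&-K\theta<\dot y<0.
\end{aligned} \tag{18}$$

In Families I and II, these bounds show that the value of the right side of Eq. (16) at $r=1$ satisfies

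$$T_1:=4ky-4K\theta-1>4m(m+1).$$

Both families are therefore of type S when $\alpha=0$. At a zero of $T$ we have

$$T_1=(1-r)(4y-1-r),\qquad 2(1-r)(2y-r)=T_1+(1-r)^2. \tag{19}$$

Finally, in these two families $T\to4\sigma k$ as $c\downarrow\alpha$ when $\alpha>0$. This limit is negative exactly when $n>4$.

### 2.3 Family I solutions: $\beta>0>\gamma$

At a zero of $T$, the last term of Eq. (17) is positive by Eq. (19). The second term exceeds $4K|\theta|$. The first exceeds $-2K|\theta|$, by Eq. (18) and $\sigma+r>-\frac12$. Thus $\dot T>0$ at every zero, so there is at most one zero and it is simple.

As $\omega\uparrow1$, we have $\theta\to-\infty$. The inequality $\dot y>0$ gives $y=O(|\theta|^{1/2})$, so $T\to+\infty$. The family is therefore of type US if $\alpha<0$, or if $\alpha>0$ and $n>4$.

If $\alpha>0$ and $n\le4$, then $\sigma\geq0$ and

$$T=4(\sigma y-K\theta)+r(4y-r)>0,$$

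so the type is S.

The fronts (4) are handled by the standard energy argument for kinks [17]. Eq. (1) is again an ordinary differential equation for the $H^1$ perturbation, and it conserves $S_c$, which is finite. Both limits of the front are nondegenerate minima of $V$, so the essential spectrum of $S_c''(\phi)$ is positive. The kernel element $\phi'$ has no zero, so $0$ is the lowest eigenvalue and is simple. Near the orbit, $S_c(u)-S_c(\phi)$ is therefore comparable to the squared $H^1$-distance to the orbit. This gives global existence near the front and its stability.

### 2.4 Family II solutions: $\beta>0$, $\gamma>0$

At a zero of $T$, Eq. (16) gives $\sigma+r>0$. Eqs. (17) and (18) then imply

$$\dot T>2r(1-r)(2y-r)-4K\theta(\sigma+r+1-\theta). \tag{20}$$

**(i) $\alpha<0$.** Here $r>1$. At a zero, Eq. (19) gives $r>2y>\sigma+1$. Since $y>\frac12$, it also gives $(r-1)^2>T_1>4K$. The first term in Eq. (20) thus exceeds $8Kr$, and the subtracted term is less than $8Kr$. So $\dot T>0$ at every zero. By (a) and (b), the type is US.

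In the remaining cases $\alpha>0$, so $0<r<1$. We put $\lambda=\theta/r$.

**(ii) $n\le2$.** Now $\sigma\ge m$, so $\sigma y>K>K\theta$ and $T>0$. The type is S.

**(iii) $n\ge4$.** Now $\sigma\le0$, $4K\le\frac34$ and $m(m+1)\ge\frac53K$. We show that $\dot T>0$ at every zero.

Suppose first that $\lambda\ge\frac52$. The equation $T=0$ gives $4K\lambda\le4y-r$. Since $4y>2$, Eq. (20) yields

$$\frac{\dot T}{r}>(4y-r)(\theta-2r)-r(1-r)\ge\frac{(2-r)r}2-r(1-r)>0.$$

Suppose next that $\lambda\le\frac52$. Eqs. (19) and (20) yield

$$\frac{\dot T}{4Kr}>\frac53+\frac43(1-r)^2-\lambda\,[1-(\lambda-1)r].$$

For $\lambda\le1$ the subtracted term is at most $\lambda(2-\lambda)\le1$. For $1\le\lambda\le\frac53$ it is at most $\frac53$. For $\frac53\le\lambda\le\frac52$ it is at most $\frac52-\frac53r$, and the right side is then at least $\frac12-r+\frac43r^2>0$.

The type is therefore decided by the sign of $T$ for small $\omega$. For $n>4$ it is US. For $n=4$ we have $K=3/16$ and

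$$T=4(A^{-1}-K)\,\omega+(4K-2KA^{-1}-5A^{-2})\,\omega^2+O(\omega^3).$$

At $A=1/K$ the second coefficient is $K(4-7K)>0$. So the type is S for $A\le16/3$ and US for $A>16/3$.

**(iv) $2<n<4$.** Now $0<\sigma<\frac12$. As a polynomial in $r$, $T$ has the roots

$$r_\pm=2y\pm2\sqrt{y^2+\sigma y-K\theta},$$

and $r_-<1<r_+$ because $T_1>0$. These roots do not depend on $A$.

By Eq. (18), $K\theta-\sigma y$ increases from a negative to a positive limit. Let $\omega_0$ be its zero. For $\omega\le\omega_0$ we have $r_-\le0$ and $T>0$. For $\omega>\omega_0$, $T$ is a positive smooth multiple of $h(\omega)-A$, where

$$h(\omega)=\omega\Big(\frac1{r_-}-1\Big),\qquad A_n=\min_{\omega>\omega_0}h(\omega). \tag{21}$$

The function $h$ is positive and tends to $+\infty$ at both ends of $(\omega_0,\infty)$, so the minimum exists.

We claim that $h''>0$ at every critical point of $h$. Choose $A$ equal to the critical value. It then suffices to show that $T=\dot T=0$ implies $\ddot T>0$.

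Substitute Eq. (15) and $4(\sigma+r)y=T+4K\theta+r^2$ into Eq. (17). This gives $4(\sigma+r)\dot T=r^2P+TN$, where $N$ is smooth and

$$P=-4\sigma(1-\sigma)+12\sigma r+3r^2+4K\lambda(4-4\sigma-10r)+16K\lambda^2(\sigma+r-K).$$

Since $\dot\lambda=r\lambda(1-\lambda)$, at a point where $T=\dot T=0$ we have $P=0$ and

$$4(\sigma+r)\ddot T=r^3\big[(1-r)P_r-(\lambda-1)\lambda P_\lambda\big]. \tag{22}$$

At such a point,

$$P_r=12\sigma+6r+8K\lambda(2\lambda-5),$$

$$\lambda P_\lambda=\lambda P_\lambda-2P=(2\sigma-4K\lambda)(4-4\sigma-10r)-4\sigma r-6r^2.$$

From $T=0$ and $y>m+\frac12>\frac34$ we get

$$\frac23r<r\Big(1-\frac r{4y}\Big)=\frac{K\theta}y-\sigma<(m-\sigma)\theta=\frac{1-2\sigma}4\,\theta.$$

Hence $\lambda>\frac83$ and $10r<4-4\sigma$. Since $4K>\frac34$, we also have $4K\lambda>2>2\sigma$. Thus $P_r>0>P_\lambda$, and Eq. (22) proves the claim.

It follows that $h$ has exactly one critical point, which leaves three possibilities.

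- If $A<A_n$, then $d''>0$ everywhere, and the type is S.
- If $A=A_n$, then $d''>0$ except at one double zero. By the criterion the type is still S.
- If $A>A_n$, then $d''$ has exactly two zeros. Both are simple and $d''<0$ between them, so the type is SUS.

### 2.5 Family III solutions: $\beta<0<\gamma$

We shall prove that

$$G'=4c^2D'''+12cD''+3D'>0\quad\text{wherever }G\le0. \tag{23}$$

Put

$$\rho=\omega+1,\qquad \xi=\rho^{-1/2},\qquad p=\frac{\rho D''}{D'},\qquad a=1-\sigma,\qquad \kappa=K-\sigma=(m-1)\Big(m-\frac12\Big).$$

Multiplying Eq. (13) by $\rho$ and differentiating gives

$$\frac{\omega\rho D'''}{D'}=-(a+\theta)p-\kappa=\dot p-\theta p+\theta p^2,\qquad \dot p=-ap-\theta p^2-\kappa. \tag{24}$$

Here $w_0=1+\sqrt\rho$ and $\theta=1-\xi^2$, so Eqs. (13) and (14) give

$$\theta p=m-\tfrac12+m\xi^2-m\nu\,\xi(1+\xi). \tag{25}$$

The number $\nu$ is the mean of $s\in(0,1)$ for the weight

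$$s^{2m-1}(1-s)^{-1/2}\Big(s+\frac{1-\xi}{1+\xi}\Big)^{-1/2}.$$

It has a positive limit as $\xi\to0$. The last factor decreases in $s$, so Chebyshev's integral inequality gives $\nu<4m/(4m+1)$.

By Eq. (25), $p$ tends to $m-\frac12$ from below as $\omega\to\infty$. By Eq. (24), $\ddot p\le-(a+2\theta p)\dot p$. If $\dot p\le0$ at one point, this would persist for all larger $\omega$, which is incompatible with that limit. Therefore

$$\dot p>0,\qquad p<m-\tfrac12. \tag{26}$$

**(i) Points where $D''\ge0$.** Eqs. (24) and (26) give $\rho D'''>-D''$. If $G\le0$, then $4cD'\le D$, while Eq. (13) gives $KD\le\sigma\rho D'$. Hence $c/\rho\le\sigma/(4K)<1$, and $G'\ge8cD''+3D'>0$.

**(ii) Points where $D''<0$.** Put $J=-\theta p>0$. It suffices to prove that

$$\Pi:=\frac{\omega^2(D'D'''-3D''^2)}{D'^2}=(a+\theta)J-\kappa\theta-3J^2>0, \tag{27}$$

because then $D'G'>3(2cD''+D')^2$. We distinguish three ranges of $m$.

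*The range $m\le\frac12$.* Let $\ell=\frac12-m$. Since $\nu<\frac23$, Eqs. (25) and (26) give

$$\ell\theta<J<\ell+\frac m3(2\xi-\xi^2)\le\frac a3.$$

The polynomial in Eq. (27) is strictly concave in $J$. Its values at $J=\ell\theta$ and $J=a/3$ are

$$\ell\theta\,[\ell(1-\theta)+2m\theta]\ge0\qquad\text{and}\qquad m\theta\Big(\frac56-m\Big)>0.$$

So $\Pi>0$.

*The range $\frac12<m<\frac56$.* Here $\kappa<0$. Since $p$ increases to a positive limit, the set where $D''<0$, if not empty, is a bounded interval $(0,\omega_1)$. At $\omega_1$ we have $\Pi=-\kappa\theta>0$.

The definition of $J$ gives $\dot J=J-2J^2-\Pi$. At a zero of $\Pi$ we have $\theta(J-\kappa)=J(3J-a)$, and therefore

$$\begin{aligned}
\dot\Pi&=J\big[(a+\theta-6J)(1-2J)+(3J-a)(1-\theta)\big]\\
&=J\big[\theta(\tfrac12+4m-4m^2-J)-4mJ\big]=\frac{J^2q(J)}{J-\kappa},
\end{aligned}$$

where

$$q(J)=-3J^2+3(1+2m-4m^2)J-\Big(\frac34+3m-8m^2+4m^3\Big).$$

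The discriminant of $q$ is $12m^2(2m-1)(6m-5)<0$. Thus $\dot\Pi<0$ at every zero in $(0,\omega_1)$. The last such zero would need $\dot\Pi\ge0$, so there is none, and $\Pi>0$.

*The range $m\ge\frac56$.* Here $a\le-\frac16$ and $-\kappa\le\frac1{16}$. For $p<0$, Eq. (24) and $\dot p>0$ therefore force $|p|<\frac38$. Using Eq. (24) again,

$$\Pi=\theta\big[\dot p+\theta|p|(1-2|p|)\big]>0.$$

This completes the proof of Eq. (23).

**(iii) The type.** By Eq. (23) and fact (b), there are two possibilities. Either $G>0$ everywhere, or $G$ increases from a negative limit at $c_0$ (possibly $-\infty$) to a simple zero and is positive afterwards. It remains to find the sign of the limit at $c_0$.

For $\alpha<0$ we use fact (a). As $\omega\to0$, the integrals defining $D$ and $D'$ give $D\to D(0)>0$ and $D'=O(\omega^{-1/2})$, so $y\to0$. For $\alpha=0$ this yields $T\to-1$. The type is thus US whenever $\alpha\le0$.

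For $\alpha>0$ we use

$$\frac G{D'}=\frac{4c^2p}{\rho}+4c-\frac D{D'}.$$

By Eq. (26), $p$ has a limit $p_0\in[-\infty,\infty)$ as $\omega\to0$. If $p_0$ is finite, then $\dot p$ converges as $\log\omega\to-\infty$, and its limit must be zero. In that case $ap_0+\kappa=0$.

Suppose $n\ge4/3$, that is, $a\ge0$. If $a=0$, a finite $p_0$ is impossible because $\kappa=-\frac1{16}$. If $a>0$ and $p_0$ were finite, then $\dot p>0$ would give $p<-\kappa/a=p_0$, although $p$ increases. So $p_0=-\infty$, and the type is US.

Suppose $n<4/3$, that is, $a<0$. Now $\dot p>0$ gives $p>-\kappa/a$, so $p_0$ is finite and equals $-\kappa/a$. Eq. (13) gives $D/D'\to\sigma/K$. Thus $D'$ has a finite positive limit and

$$\lim_{c\downarrow\alpha}\frac G{D'}=\frac{4\kappa}{\sigma-1}A^2+4A-\frac\sigma K.$$

The type is S exactly when this number is nonnegative, which is condition (5). The theorem is proved. ∎

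## 3. Discussion

The classification in [5,6,8-10] concerns one power. It is recovered from Sec. 2.1 and Eq. (16) by setting $\theta=0$ and $y=k$. In that setting each branch has at most one critical speed, and the critical wave is unstable.

Both properties fail for two powers. When $2<n<4$, Family II has two critical speeds if $A>A_n$, and a stable critical wave if $A=A_n$. The window occurs for a polynomial nonlinearity. For $n=3$, $A=180$ and $\omega=9$, the bound $y<7/6$ in Eq. (16) gives $T<0$, so $A_3<180$.

The picture also differs from the Schrödinger and KdV one [12], where the relevant sign is that of $D''$ alone and changes at most once. For example, Eq. (26) gives $D''<0$ throughout Family III when $n\ge2$. For Eq. (1), all sufficiently fast waves of that family are stable.

For $n=1$, the shift $u\to u_\infty+u$ preserves Eq. (1), with $\alpha$ replaced by $\alpha+\beta u_\infty+\gamma u_\infty^2$ and $\beta$ by $\beta+2\gamma u_\infty$. The theorem, together with the single-power case, therefore decides the stability of every exponentially localized bright or dark solitary wave on every constant background. In this case condition (5) reads $24\alpha\gamma\ge\beta^2$.

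For $\delta>0$ and positive $n\ne1,2$, the theorem covers every solitary wave and front that the F-expansion ansatz of [4] can produce. Indeed, the profile equation used there has, for $w=\phi^n$, the first integral

$$cw'^2=n^2\big[w^2R(w)+Cw^{2-2/n}\big].$$

The ansatz requires $w'^2$ to be a polynomial in $w$, which forces $C=0$ and leads back to Eq. (2). In particular, the ansatz cannot yield pulses on a nonzero background for these powers, although such pulses are displayed in [4] for $n=1/2$ and $n=1/3$.

## 4. Conclusion

For $\delta>0$ and every $n>0$, we have classified the exponentially decaying solitary waves of Eq. (1) as stable or unstable, with no exceptional speeds, and shown that the limiting kink and antikink are stable. This answers the stability question of [4] for these waves and extends the single-power classification to the dual power law. The analysis does not cover periodic waves, negative powers, solitary waves on nonzero backgrounds for $n\ne1$, or the algebraically decaying wave at the endpoint of Family III.
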